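# Quasi-tight framelets with the minimum number of generators: a proof by a single descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao and Han determined the minimum number of generators of a quasi-tight framelet with prescribed low-pass filter and vanishing moments. Their proof rests on a long analysis of factorizations $A=UJU^\star$ of Hermitian Laurent polynomial matrices. We give a short, self-contained proof of both results. One elementary reduction step is repeated until the matrix can be factored by an explicit formula. The argument also gives a sharp degree bound for $U$.

## 1. Statements and prior work

A *Laurent matrix* is a matrix over $\mathbb C[z,z^{-1}]$. For a rational matrix $A$, put $A^\star(z)=\overline{A(1/\bar z)}^{\mathsf T}$. On the unit circle $\mathbb T$ this is the conjugate transpose. We call $A$ *Hermitian* if $A^\star=A$.

The *inertia* $(\nu_+,\nu_-)$ of a constant Hermitian matrix counts its positive and negative eigenvalues. We put $J_{p,q}=\operatorname{diag}(I_p,-I_q)$. Throughout, "a.e." means "at all but finitely many points of $\mathbb T$".

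We identify a finitely supported filter $(b(k))_{k\in\mathbb Z}$ with its Laurent polynomial. Writing $b(z)$ for this polynomial and $b[k]$ for its coefficient of $z^k$, put $\mathbf v(b)=(b(z),b(-z))^{\mathsf T}$. Given filters $a$ and $\Theta$, let
$$
\mathcal M(z)=\operatorname{diag}(\Theta(z),\Theta(-z))-\Theta(z^2)\,\mathbf v(a)\mathbf v(a)^\star .
$$
Filters $b_1,\dots,b_s$ with signs $\epsilon_\ell\in\{\pm1\}$ form a *quasi-tight framelet filter bank* for $(a,\Theta)$ if
$$
\sum_{\ell=1}^s\epsilon_\ell\,\mathbf v(b_\ell)\mathbf v(b_\ell)^\star=\mathcal M. \tag{1}
$$
For a function $f$ on $\mathbb R$, write $f_{j,k}=2^{j/2}f(2^j\cdot-k)$.

**Theorem 1** (Diao–Han [5, Theorem 1]). *Let $a,\Theta$ be nonzero Laurent polynomials with $\Theta^\star=\Theta$. Let $n_b\ge1$ be an integer such that*
$$
(1+z)^{n_b}\mid a(z),\qquad (1-z)^{2n_b}\mid \Theta(z)-\Theta(z^2)a(z)a^\star(z). \tag{2}
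$$
*Put $s^\pm=\max_{z\in\mathbb T}\nu_\pm(\mathcal M(z))$.*

*(a) There is a filter bank (1) with exactly $s^+$ positive and $s^-$ negative signs in which every $b_\ell$ has at least $n_b$ vanishing moments, that is, $(1-z)^{n_b}\mid b_\ell$.*

*(b) Every filter bank (1) has at least $s^+$ positive and $s^-$ negative signs. In particular, none has fewer than $s^++s^-$ filters.*

*(c) Suppose that $a(1)=\Theta(1)=1$ and that $\widehat\phi(\xi)=\prod_{j\ge1}a(e^{-i2^{-j}\xi})$ defines $\phi\in L_2(\mathbb R)$. Write $\Theta=\tilde\theta\theta^\star$ with Laurent polynomials $\theta,\tilde\theta$. For a filter bank as in (a), put*
$$
\eta=\sum_k\theta[k]\phi(\cdot-k),\qquad \tilde\eta=\sum_k\tilde\theta[k]\phi(\cdot-k),\qquad \psi^\ell=2\sum_kb_\ell[k]\phi(2\cdot-k).
$$
*Then these functions generate a quasi-tight framelet. That is, the functions $\eta_{0,k},\tilde\eta_{0,k},\psi^\ell_{j,k}$ $(j\ge0)$ form a Bessel system, and every $f\in L_2(\mathbb R)$ has the unconditionally convergent expansion*
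$$
f=\sum_{k\in\mathbb Z}\langle f,\tilde\eta_{0,k}\rangle\eta_{0,k}+\sum_{j\ge0}\sum_{\ell=1}^s\sum_{k\in\mathbb Z}\epsilon_\ell\langle f,\psi^\ell_{j,k}\rangle\psi^\ell_{j,k}. \tag{3}
$$

Condition (2) is the sum rule and vanishing moment hypothesis of [5], written as divisibility. The difficulty lies in the following result, which contains Theorems 2 and 3 of [5].

**Theorem 2.** *Let $A$ be a Hermitian $n\times n$ Laurent matrix, possibly with $\det A\equiv0$, and let $p,q\ge0$ be integers. There is an $n\times(p+q)$ Laurent matrix $U$ with $A=UJ_{p,q}U^\star$ if and only if*
$$
\nu_+(A(z))\le p\quad\text{and}\quad\nu_-(A(z))\le q\qquad\text{a.e.}
$$
*In that case the inequalities hold on all of $\mathbb T$.*

### Previous results

For matrix polynomials that are Hermitian on a line, indefinite factorization goes back to Yakubovich [16], Lyubachevskii [12], Djoković [7], and Gohberg, Lancaster and Rodman [9]. Wimmer [15] gave another proof for constant signature, using Hermitian pencils. Ran and Rodman [13] treated nonconstant signature; see also Ran and Zizler [14].

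The case $q=0$ of Theorem 2 is the matrix Fejér–Riesz theorem. It has short proofs, such as [8], but they use positivity. The sequel [6] to [5] treats $2\times2$ matrices under an additional symmetry constraint. I know of no earlier proof of Theorem 1 simpler than that of [5].

### What is new

The contribution is the proof of Theorem 2. We multiply the columns of a Hermitian matrix by powers of $z$ to obtain a polynomial matrix $P$, and we **allow the exponents to become negative**. Any zero of $\det P$ in $\mathbb C$, *including the origin*, lets us lower one exponent by the same formula. When no zero remains, the negative exponents force a block of zeros large enough to write down the factorization.

| Case | Treatment in [5] | Treatment here |
|---|---|---|
| Zeros of $\det A$ off $\mathbb T$ | Smith form and elementary divisors | Lemma 4 |
| Zeros on $\mathbb T$ | Smith form, analytic diagonalization, comparison of partial multiplicities | Lemma 4, with the null vector from Lemma 3 |
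| Constant $\det A\ne0$ | Nested diagonal dominance algorithm, block Toeplitz systems, lexicographic induction, separate lemma for zero pivots | Lemma 4 at the origin, then formula (7) |
| $\det A\equiv0$ | Further Smith form reduction | Lemma 4, deleting zero rows and columns |

The proof uses only elementary linear algebra, continuity of eigenvalues, and the fundamental theorem of algebra. It assumes no factorization theorem, not even the scalar Fejér–Riesz lemma. The degree bound in Section 5 is a by-product that does not appear in [5].

Several ingredients have precedents. Removing a zero by a null vector, with a pivot of largest degree, is the idea of symmetric factor extraction [1, 11]. Lemma 3 is an elementary substitute for the sign characteristic used in [5, 9]. The pairing of exponents in Lemma 5 parallels the classical symmetry of the Wiener–Hopf indices of a Hermitian matrix function. Padding to constant inertia and the polyphase reduction in Section 3 follow [5].

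Part (c) is the oblique extension principle [2, 4] combined with a Bessel estimate of Han [10]. It is quoted from the literature in [5]. Section 4 proves it directly.

## 2. Proof of Theorem 2

Say that a Hermitian Laurent matrix has *constant inertia* $(p,q)$ if its inertia equals $(p,q)$ a.e.

**Lemma 3.** *Let $H$ have constant inertia, and let $H(\zeta)$ be singular, where $\zeta\in\mathbb T$. Then there is a nonzero $c\in\ker H(\zeta)$ with $(z-\zeta)^2\mid c^\star H(z)c$.*

*Proof.* Choose an orthonormal basis that begins with a basis of $\ker H(\zeta)$. For real $t\to0$,
$$
H(\zeta e^{it})=\begin{pmatrix}tG+O(t^2)&O(t)\\O(t)&H_0+O(t)\end{pmatrix},
$$
where $G$ and $H_0$ are Hermitian and $H_0$ is invertible or empty. Multiply the first block row and the first block column by $|t|^{-1/2}$. This preserves inertia, and the result tends to $\operatorname{diag}(\pm G,H_0)$ as $t\to0^\pm$.

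If $G$ were definite, these two limits would be invertible and would have different inertias. The inertia of $H$ would then differ on the two sides of $\zeta$. So $G$ is not definite, and $x^\star Gx=0$ for some $x\neq0$. For $c=\binom{x}{0}$ we get $c^\star H(\zeta e^{it})c=O(t^2)$. ∎

Let $B$ be a Hermitian $m\times m$ Laurent matrix. Call $d\in\mathbb Z^m$ a *weight* for $B$ if
$$
P:=B\Delta,\qquad\text{where }\Delta:=\operatorname{diag}(z^{d_1},\dots,z^{d_m}),
$$
is a polynomial matrix. Weights exist, since we may take all $d_j$ large. Because $B_{ij}=B_{ji}^\star$,
$$
B_{ij}\ \text{ involves only powers } z^l \text{ with } -d_j\le l\le d_i. \tag{4}
$$
In particular, $B_{ij}=0$ whenever $d_i+d_j<0$. Let $e_1,\dots,e_m$ be the standard basis vectors.

**Lemma 4 (the descent step).** *Let $B$ have constant inertia and weight $d$. Suppose that $\det P(\zeta)=0$ for some $\zeta\in\mathbb C$. Then $B=R\tilde BR^\star$, where $R$ is a square polynomial matrix and $\tilde B$ is a Hermitian Laurent matrix with the same constant inertia and with weight $d-e_k$ for some $k$.*

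*Proof.* Choose $c\ne0$ with $P(\zeta)c=0$. If $|\zeta|=1$, choose it by applying Lemma 3 to $H=\Delta^\star B\Delta$. This is possible because $H$ has constant inertia and $\ker H(\zeta)=\ker P(\zeta)$.

Among the indices with $c_k\neq0$, take one with $d_k$ largest, and scale $c$ so that $c_k=1$. Put
$$
u=\frac{z^{1-d_k}\Delta c}{z-\zeta}.
$$
Then
$$
z^{d_k-1}Bu=\frac{Pc}{z-\zeta}\ \text{ is a polynomial,}\qquad
u^\star=\frac{\sum_j\bar c_jz^{d_k-d_j}e_j^{\mathsf T}}{1-\bar\zeta z}\ \text{ has no pole at }0. \tag{5}
$$
Let $S$ be the identity matrix with column $k$ replaced by $u$, and set $\tilde B=S^\star BS$.

*The matrix $\tilde B$ is Laurent.* Apart from $\tilde B_{kk}=u^\star Bu$, its entries are entries of $B$, $Bu$ or $(Bu)^\star$, so they are Laurent by (5). Suppose $\tilde B_{kk}$ has a pole at $w\in\mathbb C\setminus\{0\}$. Writing it as $(Bu)^\star u$ gives $w=\zeta$, and writing it as $u^\star(Bu)$ gives $\bar\zeta w=1$. Hence $|\zeta|=1$. But in that case
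$$
u^\star Bu=\frac{z\,c^\star Hc}{(z-\zeta)(1-\bar\zeta z)}
$$
has no pole at $\zeta$, by the choice of $c$.

*It has weight $d-e_k$.* Let $\tilde\Delta$ be the diagonal matrix belonging to $d-e_k$. By (5), $BS\tilde\Delta$ is a polynomial and $S^\star$ has no pole at $0$. So the Laurent matrix $\tilde B\tilde\Delta=S^\star(BS\tilde\Delta)$ has no pole at $0$, and is therefore a polynomial.

Finally, $R=(S^\star)^{-1}$ is the identity matrix with row $k$ replaced by
$$
(1-\bar\zeta z)e_k^{\mathsf T}-\sum_{j\ne k}\bar c_jz^{d_k-d_j}e_j^{\mathsf T}. \tag{6}
$$
Thus $R$ is a polynomial matrix and $B=R\tilde BR^\star$. Since $\det R=1-\bar\zeta z$, Sylvester's law shows that $B$ and $\tilde B$ have the same inertia a.e. ∎

**Lemma 5 (the end of the descent).** *Let $B$ have weight $d$, and suppose that $\det P$ has no zero in $\mathbb C$. Then $B=VKV^\star$, where $K$ is a constant Hermitian matrix and $V$ is a square Laurent matrix that is invertible on $\mathbb T$.*

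*Proof.* The polynomial $\det P$ is a constant $\gamma\ne0$. Since $\det B=\gamma z^{-\sum d_j}$ is real on $\mathbb T$, we have $\sum d_j=0$.

As $\det B\not\equiv0$, some permutation $\pi$ has $B_{i,\pi(i)}\not\equiv0$ for all $i$. By (4), the numbers $d_i+d_{\pi(i)}$ are nonnegative. Their sum is zero, so $d_{\pi(i)}=-d_i$ for all $i$. Hence there are as many negative $d_i$ as positive ones.

Group the indices according to $d_i<0$, $d_i=0$ and $d_i>0$; some groups may be empty. By (4), $B$ has the block form on the left below, with $C$ constant. We have just shown that $X$ is square. Since $Z^\star=Z$, multiplication gives
$$
B=\begin{pmatrix}0&0&X\\0&C&Y\\X^\star&Y^\star&Z\end{pmatrix}=VKV^\star,\qquad
V=\begin{pmatrix}X&0&0\\Y&I&0\\Z/2&0&I\end{pmatrix},\quad
K=\begin{pmatrix}0&0&I\\0&C&0\\I&0&0\end{pmatrix}. \tag{7}
$$
The square matrix $V$ is invertible on $\mathbb T$ because $\det B=\gamma$. ∎

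**Proof of Theorem 2.**

*Necessity.* Split $U=(U_+\ U_-)$ into its first $p$ and last $q$ columns. For every $z\in\mathbb T$,
$$
x^\star A(z)x=\|U_+^\star(z)x\|^2-\|U_-^\star(z)x\|^2 .
$$
So the map $x\mapsto U_+^\star(z)x\in\mathbb C^p$ is injective on any subspace where $A(z)$ is positive definite. Hence $\nu_+(A(z))\le p$. In the same way, $\nu_-(A(z))\le q$.

*Sufficiency: padding.* We may assume $A\not\equiv0$. Let $r$ be the largest size of a minor of $A$ that is not identically zero. Remove from $\mathbb T$ the point $1$ and the zeros of one such minor. On each of the finitely many remaining open arcs, $A(z)$ has rank $r$. By continuity of eigenvalues its inertia $(\nu_+,\nu_-)$ is constant on the arc, and the hypothesis gives $r-q\le\nu_+\le p$.

To the arc $\{e^{it}:|t-\alpha|<\beta\}$, where $0<\beta\le\pi$, attach the function $\cos\beta-\cos(t-\alpha)$. This is a Hermitian Laurent polynomial in $z=e^{it}$. It is negative on its own arc and positive on the others.

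For each integer $k$ with $r-q<k\le p$, let $\mu_k$ be the product of these functions over the arcs on which $\nu_+\ge k$. An empty product is $1$. On any arc, exactly $\nu_+-(r-q)=q-\nu_-$ of the $\mu_k$ are negative, and the other $p-\nu_+$ are positive. Therefore
$$
B=\operatorname{diag}(A,\mu_{r-q+1},\dots,\mu_p)
$$
has constant inertia $(p,q)$, and $A=TBT^\star$ with $T=(I_n\ \ 0)$.

*Sufficiency: descent.* Choose a weight $d$ for $B$, and let $D$ be its largest entry. Repeat the following as long as one of the two operations applies.

- If $B$ has a zero column, delete it, together with the matching row of $B$, column of $T$ and entry of $d$.
- Otherwise, if $\det P$ vanishes at some point of $\mathbb C$, use Lemma 4 to replace $(T,B,d)$ by $(TR,\tilde B,d-e_k)$.

Both operations preserve the identity $A=TBT^\star$ and the constant inertia $(p,q)$ of $B$. No entry of $d$ ever increases, so by (4) column $j$ of $B$ is zero as soon as $d_j<-D$. Each entry of $d$ is therefore lowered only finitely often, and the process stops.

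When it stops, Lemma 5 gives $B=VKV^\star$. By Sylvester's law $K$ has inertia $(p,q)$, so $K=LJ_{p,q}L^\star$ for a constant matrix $L$. Take $U=TVL$. ∎

## 3. Proof of Theorem 1(a) and (b)

Part (b) is the necessity part of Theorem 2, applied to (1).

For (a), put $g(z)=(1-z)^{n_b}$ and
$$
\Gamma=\operatorname{diag}(g(z),g(-z)),\qquad W=\begin{pmatrix}1&z\\1&-z\end{pmatrix},\qquad Q=\Gamma W.
$$
Note that $g^\star$ is a monomial times $g$. By (2), $\mathcal M_{11}$ is divisible by $g(z)^2$, and $\mathcal M_{12}=-\Theta(z^2)a(z)a^\star(-z)$ is divisible by $g(z)g(-z)$. The other two entries arise from these by $z\mapsto-z$. So $\Gamma^{-1}\mathcal M(\Gamma^\star)^{-1}$ is Laurent. Since $W^{-1}=W^\star/2$, the Hermitian matrix $Q^{-1}\mathcal M(Q^\star)^{-1}$ is Laurent too.

The substitution $z\mapsto-z$ swaps the rows of $Q$, and it swaps both the rows and the columns of $\mathcal M$. Hence $Q^{-1}\mathcal M(Q^\star)^{-1}$ is an even function of $z$. In other words,
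$$
\mathcal M(z)=Q(z)A(z^2)Q^\star(z)
$$
for a Hermitian Laurent matrix $A$.

The matrix $Q(z)$ is invertible for $z\in\mathbb T\setminus\{\pm1\}$, so $\nu_\pm(A(z))\le s^\pm$ a.e. Theorem 2 gives $A=UJ_{s^+,s^-}U^\star$. Define
$$
(b_1(z),\dots,b_s(z))=(1-z)^{n_b}\,(1,\ z)\,U(z^2),\qquad s=s^++s^-.
$$
The columns of $Q(z)U(z^2)$ are the vectors $\mathbf v(b_\ell)$. Thus (1) holds with the first $s^+$ signs positive and the other $s^-$ negative. ∎

## 4. Proof of Theorem 1(c)

We use the standard facts that $\phi$ has compact support, that $\int\phi=1$, and that $\phi=2\sum_ka[k]\phi(2\cdot-k)$; see [3, §6.2]. Put $\nabla_jf=f-f(\cdot-2^{-j})$. The constants implied by $\lesssim$ do not depend on the scale indices $i,j$.

**Step 1: $\|\nabla_j\phi\|\lesssim\rho^j$ for $j\ge0$, with some $\rho\in(0,1)$.**

The function $h(x)=\int\phi(y+x)\overline{\phi(y)}\,dy$ is continuous and compactly supported. The refinement equation gives $h(x)=2\sum_k(aa^\star)[k]\,h(2x-k)$. So the sequences $x_j=(h(k+2^{-j}))_{k\in\mathbb Z}$ are supported in one finite set, and $x_{j+1}=\Lambda x_j$ for a fixed finite matrix $\Lambda$.

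By continuity, $x_j\to x_\infty=(h(k))_k$. Hence $\Lambda^j(x_0-x_\infty)=x_j-x_\infty\to0$. On the invariant subspace $\{y:\Lambda^jy\to0\}$, all eigenvalues of $\Lambda$ have modulus less than $1$, so this convergence is geometric. The claim follows from $\|\nabla_j\phi\|^2=2\operatorname{Re}(h(0)-h(2^{-j}))$.

**Step 2: the Bessel property.**

For $g\in L_2$ supported in an interval of length $\lambda$, define $S_j^g:\ell_2\to L_2$ by $S_j^gc=\sum_kc_kg_{j,k}$. At most $\lambda+1$ terms overlap at any point, so Cauchy–Schwarz gives
$$
\|S_j^g\|\le\sqrt{\lambda+1}\,\|g\|. \tag{8}
$$
This handles the translates of $\eta$ and $\tilde\eta$.

Let $\psi=\psi^\ell$. Since $(1-z)\mid b_\ell$, we have $\psi=\nabla_1g$ for a compactly supported $g\in L_2$. Hence $S_j^\psi=\nabla_{j+1}S_j^g$. Writing $*$ for the Hilbert space adjoint, we get from (8) and Step 1 that, for $j\ge0$,
$$
\|(S_j^\psi)^*S_0^\psi\|=\big\|(S_j^g)^*S_0^{\nabla_{j+1}^*\psi}\big\|\lesssim\|\nabla_{j+1}\psi\|\lesssim\|\nabla_j\phi\|\lesssim\rho^j .
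$$
By dilation and by taking adjoints, $\|(S_j^\psi)^*S_i^\psi\|\lesssim\rho^{|i-j|}$. For any finitely many $c^{(j)}\in\ell_2$, it follows that
$$
\Big\|\sum_jS_j^\psi c^{(j)}\Big\|^2\lesssim\sum_{i,j}\rho^{|i-j|}\|c^{(i)}\|\,\|c^{(j)}\|\lesssim\sum_j\|c^{(j)}\|^2 .
$$
This is the Bessel property. Consequently the right side of (3) converges unconditionally and defines a bounded operator on $L_2$. It remains to check (3) for $f\in C_c^\infty(\mathbb R)$, paired with an arbitrary $g\in C_c^\infty(\mathbb R)$.

**Step 3: telescoping.**

Put
$$
E_j=\sum_k\langle f,\tilde\eta_{j,k}\rangle\langle\eta_{j,k},g\rangle,\qquad F=\sum_k\langle f,\phi_{1,k}\rangle z^k,\qquad G=\sum_k\langle g,\phi_{1,k}\rangle z^k .
$$
If $\chi=2\sum_kb[k]\phi(2\cdot-k)$ for a filter $b$, then comparing coefficients gives
$$
\sum_k\langle f,\chi_{0,k}\rangle z^{2k}=2^{-1/2}\,\mathbf v(b)^\star\mathbf v(F),
$$
and likewise for $g$ and $G$. The functions $\eta$ and $\tilde\eta$ have this form, with filters $\theta(z^2)a(z)$ and $\tilde\theta(z^2)a(z)$. Also $\theta\tilde\theta^\star=\Theta^\star=\Theta$. Parseval's identity for normalized measure on $\mathbb T$ therefore gives
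$$
E_0=\frac12\int_{\mathbb T}\Theta(z^2)\,\mathbf v(G)^\star\mathbf v(a)\mathbf v(a)^\star\mathbf v(F),
$$
$$
E_1=\int_{\mathbb T}G^\star\Theta F=\frac12\int_{\mathbb T}\mathbf v(G)^\star\operatorname{diag}(\Theta(z),\Theta(-z))\,\mathbf v(F).
$$
Subtracting and using (1), we obtain
$$
E_1-E_0=\frac12\int_{\mathbb T}\mathbf v(G)^\star\mathcal M\,\mathbf v(F)=\sum_{\ell,k}\epsilon_\ell\langle f,\psi^\ell_{0,k}\rangle\langle\psi^\ell_{0,k},g\rangle .
$$
By dilation, $E_{j+1}-E_j$ is the corresponding sum at scale $j$. So the right side of (3), paired with $g$, equals $\lim_jE_j$.

Finally, uniformly in $k$,
$$
\langle f,\tilde\eta_{j,k}\rangle=2^{-j/2}\big(\overline{\tilde\theta(1)}f(2^{-j}k)+O(2^{-j})\big),\qquad
\langle\eta_{j,k},g\rangle=2^{-j/2}\big(\theta(1)\overline{g(2^{-j}k)}+O(2^{-j})\big).
$$
Only $O(2^j)$ values of $k$ contribute, and $\overline{\tilde\theta(1)}\theta(1)=\Theta(1)=1$. Thus $E_j$ is a Riemann sum for $\int f\bar g$, up to an error $O(2^{-j})$. Hence $E_j\to\langle f,g\rangle$. This proves (3) and completes the proof of Theorem 1. ∎

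## 5. A by-product: a sharp degree bound

This section is not needed for Theorems 1 and 2.

**Proposition 6.** *Suppose that $A$ satisfies the inequalities of Theorem 2 and involves only the powers $z^{-N},\dots,z^N$. Then $U$ can be chosen to involve only these powers. For each $N\ge1$, no shorter range of consecutive powers suffices in general, even when $n=2$ and $p=q=1$.*

*Proof.* Start the descent with $d_1=\dots=d_n=N$. At every stage, column $j$ of $T$ is a polynomial of degree at most $N-d_j$, where a negative bound means that the column is zero. Indeed, this holds for $T=(I_n\ \ 0)$, and it is preserved by deletions and by right multiplication by the matrix $R$ described in (6).

At the end, let $V_1,V_2,V_3$ be the block columns of $V$ in (7). Then
$$
A=(TV_2)C(TV_2)^\star+(TV_1)(TV_3)^\star+(TV_3)(TV_1)^\star. \tag{9}
$$
The columns of $TV_2$ and $TV_3$ are columns of $T$ with $d_j\ge0$, so their exponents lie in $[0,N]$.

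Index the columns of both $V_1$ and $V_3$ by the $j$ with $d_j>0$. The $(i,j)$ entry of $V_1$ is $B_{ij}$ or $B_{ij}/2$. By (4), column $j$ of $TV_1$ has exponents in $[-d_j,N]$. If $d_j>N$, then column $j$ of $TV_3$ is zero, so column $j$ of $TV_1$ can be replaced by zero without changing (9). After these replacements all exponents lie in $[-N,N]$. Multiplication by the constant matrix $L$ preserves this.

For sharpness, take
$$
A=\begin{pmatrix}0&z^N+z^{-N}\\z^N+z^{-N}&1\end{pmatrix},
$$
which has constant inertia $(1,1)$. Suppose $A=UJ_{1,1}U^\star$, and let $u_1,u_2$ be the rows of $U$. Let $\zeta\in\mathbb T$ be one of the $2N$ zeros of $z^N+z^{-N}$.

For the form $J_{1,1}$, the vector $u_2(\zeta)$ is positive, so its orthogonal complement is negative definite. The vector $u_1(\zeta)$ lies in this complement and is isotropic, so $u_1(\zeta)=0$. Since $u_1\not\equiv0$, some nonzero entry of $u_1$ has $2N$ distinct nonzero roots. Its highest and lowest exponents therefore differ by at least $2N$. ∎
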